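\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\M{\mathcal{M}}
\def\bn{\boldsymbol{n}}
\def\bx{\boldsymbol{x}}
\def\bz{\boldsymbol{z}}
\def\bw{\boldsymbol{w}}
\def\bj{\boldsymbol{j}}
\def\br{\boldsymbol{r}}

\title{The Optimal Exponent for Counting\\ Multivariate Polynomial Values in Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h\in\Z[x_1,\dots,x_\ell]$ be intersective of degree $k$, and let $A\subseteq\N$ have upper density $\delta$. We show that $h(\bn)\in A-A$ for a proportion $\gg_h\delta^{\kappa}$ of all inputs $\bn$, and we determine how the best exponent $\kappa$ grows with the degree. In the worst case it is $k^{2/3+o(1)}$ for polynomials in two variables, and $k^{\ell/(\ell+1)+o(1)}$ for Deligne polynomials in any fixed number $\ell$ of variables. If $h$ has an integer root, it is $k^{o(1)}$. For even $k$, the extremal polynomials also admit subsets of $\{1,\dots,N\}$ of size $\gg N^{1-\sigma}$, with $\sigma=k^{-2+1/(\ell+1)+o(1)}$, that have no nonzero difference in $h(\Z^\ell)$.
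\end{abstract}

\section{Introduction}

A nonzero polynomial $h\in\Z[x_1,\dots,x_\ell]$ is \textit{intersective} if it has a root in $\Z_p^\ell$ for every prime $p$. The Furstenberg--S\'ark\"ozy theorem and its descendants say that the difference set of any set of positive density contains $h(\bn)$ for a positive proportion of inputs $\bn$. We ask how small this proportion can be, and we measure the answer as follows.

\begin{definition}
For an invertible measure preserving transformation $T$ of a probability space $(X,\mu)$ and a measurable set $B\subseteq X$, let
$$\Lambda_h(B)=\lim_{M\to\infty}\frac{1}{M^\ell}\sum_{\bn\in[1,M]^\ell}\mu\big(B\cap T^{-h(\bn)}B\big).$$
The \textit{recurrence exponent} $\kappa(h)$ is the infimum of the numbers $\kappa\geq1$ for which there is $c>0$ such that $\Lambda_h(B)\geq c\mu(B)^\kappa$ for every system and every $B$.
\end{definition}

\noindent Here $[1,M]=\{1,\dots,M\}$, and the existence of the limit is recalled in Lemma \ref{transfer}. By Furstenberg's correspondence principle \cite{Furst}, if $A\subseteq\N$ has upper density $\delta$ and $\kappa>\kappa(h)$, then
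$$R_h(A)=\{\bn\in\N^\ell: h(\bn)\in A-A\}$$
has lower density at least $c(h,\kappa)\delta^\kappa$ along the cubes $[1,M]^\ell$. In two variables our results read as follows.

\begin{theorem}\label{introthm}
Suppose $\epsilon>0$ and $h\in\Z[x,y]$ is intersective of degree $k\geq2$. If $A\subseteq\N$ has upper density $\delta$, then $R_h(A)$ has lower density at least
$$c\,\delta^{Ck^{2/3+\epsilon}},$$
where $c=c(h,\epsilon)>0$ and $C=C(\epsilon)$. Conversely, for every large $k$ there are such a polynomial and periodic sets $A$ of arbitrarily small density $\delta>0$ for which $R_h(A)$ has density at most $\delta^{c'k^{2/3}/\log k}$, where $c'>0$ is absolute.
\end{theorem}

\noindent Theorem \ref{introthm} follows from Corollary \ref{twocor} and Theorem \ref{lower}. Throughout, subscripts on $\ll$, $\gg$ and $O$ list the parameters on which an implied constant may depend.

\subsection{Background}
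Most quantitative work concerns $D(X,N)$, the largest size of a set $A\subseteq[1,N]$ with $(A-A)\cap X\subseteq\{0\}$. For the squares, Furstenberg \cite{Furst} and S\'ark\"ozy \cite{Sark} proved that $D(X,N)=o(N)$. After improvements by Pintz, Steiger and Szemer\'edi \cite{PSS} and by Bloom and Maynard \cite{BM}, Green and Sawhney \cite{GS} reached $Ne^{-c\sqrt{\log N}}$. Their method was extended to univariate intersective polynomials in \cite{Adajar}. Fan and Lott \cite{FL} gained a factor $\sqrt{\log\log N}$ in the exponent, and proved that nonnegative cosine polynomials can give no more. Two recent preprints of OpenAI obtain a power saving $N^{1-c}$, first for squares \cite{OAI1}, and then for univariate intersective polynomials with $c$ depending only on the degree \cite{OAI2}.

In several variables, Doyle and Rice \cite{DR} proved that $D(h(\Z^\ell),N)\ll_hNe^{-c(\log N)^\mu}$, with an explicit $\mu\leq1/2$, under nonsingularity hypotheses. These hypotheses are built on the following notion.

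\begin{definition}
A polynomial $h\in\Z[x_1,\dots,x_\ell]$ is \textit{Deligne} if its top degree homogeneous part defines a smooth hypersurface in $\mathbb{P}^{\ell-1}$ over $\overline{\Q}$.
\end{definition}

The finiteness of $\kappa(h)$ is the counting analog of a power saving. For $h(x)=x^2$ it follows from \cite{OAI1} by averaging over progressions of square step. Once bounds of polynomial shape are available, the natural question is the size of the exponent. We know of no published determination of its growth with the degree.

\subsection{Motivation}
The quantity $\Lambda_h$ is governed by the $p$-adic behavior of $h$ near its roots. Along a generic line through a root of multiplicity $m$, the values of $h$ are a fixed multiple of the $m$-th powers. Usually a bounded number of unit $m$-th powers sum to zero, so the associated Cayley digraph has short cycles. The main exception occurs when $p-1$ divides $m$. Then every unit $m$-th power is $1$ modulo $p$, and deleting one residue class destroys all cycles.

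We show that the ordinary primes, all taken together, cost only a factor $k^{o(1)}$ in $\kappa(h)$, while the cost of the exceptional primes is essentially their number. A single multiplicity accounts for $k^{o(1)}$ exceptional primes. What matters, then, is how many different multiplicities the roots of $h$ can have, and B\'ezout's theorem answers that question. The bounds of \cite{DR} improve as variables are added. By contrast, the worst case of $\kappa(h)$ deteriorates, because a hypersurface of higher dimension has room for more singular points.

\subsection{Lower bounds}
If the top degree part of $h$ is definite, the greedy algorithm gives $D(h(\Z^\ell),N)\gg_hN^{1-\ell/k}$. Better constructions descend from the digit restrictions of Ruzsa \cite{Ruzsa}; see Lewko \cite{Lewko}, and Younis \cite{Younis} for several variables. Krachun \cite{Krachun} recently passed the exponent $3/4$ for squares by using digit sets that are only acyclic, and adding their rank functions across several primes. We apply his idea to polynomials designed to have many exceptional primes.

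\section{Main definitions and results}

Suppose $h$ is intersective, and fix a root $\bz_p\in\Z_p^\ell$ for each prime $p$.

\begin{definition}
The \textit{multiplicity} $m_p\in[1,\deg h]$ is the least degree of a nonzero homogeneous part of $h(\bz_p+\bx)$. The \textit{multiplicity set} of this choice of roots is $\M=\{m_p:p\text{ prime}\}$.
\end{definition}

Our central estimate requires no nonsingularity assumption.

\begin{theorem}\label{main}
Suppose $\ell\in\N$ and $h\in\Z[x_1,\dots,x_\ell]$ is intersective of degree $k\geq2$. For every choice of roots and every $\epsilon>0$,
$$\kappa(h)\ll_\epsilon\ell^3\,|\M|\,k^\epsilon.$$
\end{theorem}

It is complemented by a construction.

\begin{theorem}\label{lower}
Suppose $\ell\geq2$ and $k$ is sufficiently large in terms of $\ell$. There is an intersective Deligne polynomial $h\in\Z[x_1,\dots,x_\ell]$ of degree $k$ with the following properties.
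\begin{enumerate}[(i)]
\item There are $\kappa\gg_\ell k^{\ell/(\ell+1)}/\log k$ and periodic sets $A$ of arbitrarily small density $\delta>0$ such that $R_h(A)$ has density at most $\delta^\kappa$. In particular, $\kappa(h)\geq\kappa$.
\item If $k$ is even, then $D(h(\Z^\ell),N)\gg_hN^{1-\sigma}$, where $\sigma\ll_\ell k^{-2+1/(\ell+1)}\log k$.
\end{enumerate}
\end{theorem}

We deduce Theorem \ref{main} in Section \ref{mainsec} from three local estimates, which are stated in Section \ref{prelim} and proved in Sections \ref{smallsec} and \ref{largesec}. Multiplicity sets are bounded in Section \ref{multsec}, and Theorem \ref{lower} is proved in Section \ref{lowersec}.

\subsection{The integer root case}
An integer root can serve as $\bz_p$ for every $p$, so that $|\M|=1$.

\begin{corollary}\label{rootcor}
If $h\in\Z[x_1,\dots,x_\ell]$ has degree $k\geq2$ and a root in $\Z^\ell$, then $\kappa(h)\ll_\epsilon\ell^3k^\epsilon$. This applies to every homogeneous polynomial of degree $k\geq 2$.
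\end{corollary}

\subsection{The Deligne case}
A Deligne polynomial has only isolated singularities, and few of them can have large multiplicity.

\begin{proposition}\label{delprop}
If $h\in\Z[x_1,\dots,x_\ell]$ is intersective and Deligne of degree $k\geq2$, then $|\M|\leq3k^{\ell/(\ell+1)}$ for every choice of roots.
\end{proposition}

Together with Theorems \ref{main} and \ref{lower}, this gives the order of the optimal exponent.

\begin{corollary}\label{delcor}
Fix $\ell\geq2$. As $k\to\infty$, the supremum of $\kappa(h)$ over intersective Deligne polynomials of degree $k$ in $\ell$ variables is $k^{\ell/(\ell+1)+o(1)}$.
\end{corollary}

\subsection{The singular case}
In two variables the Deligne condition can be dropped, and $h$ may even have repeated factors.

\begin{proposition}\label{twoprop}
If $h\in\Z[x,y]$ is intersective of degree $k\geq2$, then $|\M|\leq4k^{2/3}$ for some choice of roots.
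\end{proposition}

\begin{corollary}\label{twocor}
Every intersective $h\in\Z[x,y]$ of degree $k\geq2$ satisfies $\kappa(h)\ll_\epsilon k^{2/3+\epsilon}$, and the exponent $2/3$ is best possible.
\end{corollary}

\subsection{Summary of results}
\begin{itemize}
\item \textbf{What is settled.} For fixed $\ell$, the worst case of $\kappa(h)$ is now known up to a factor $k^{o(1)}$ in three classes: polynomials with an integer root, Deligne polynomials, and all polynomials in two variables.
\item \textbf{What is nearly settled.} Since $|\M|\leq k$, every intersective polynomial satisfies $\kappa(h)\ll_\epsilon\ell^3k^{1+\epsilon}$. For arbitrary polynomials in $\ell\geq3$ variables, this leaves a gap of $1/(\ell+1)$ in the power of $k$.
\item \textbf{What is not settled.} We do not determine the order of $D(h(\Z^\ell),N)$. We prove no upper bound for it, because $\Lambda_h$ is a limit and we give no rate of convergence. Theorem \ref{lower}(ii) does show that a power saving valid for all Deligne polynomials of even degree $k$ cannot exceed $k^{-2+o(1)}$. Our implied constants are very large, so we learn little about $\kappa(h)$ for small $k$ beyond its finiteness.
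\end{itemize}

\section{Preliminaries}\label{prelim}

Except in Section \ref{lowersec}, we fix an intersective $h\in\Z[x_1,\dots,x_\ell]$ of degree $k\geq2$. Unless stated otherwise, we also fix a choice of roots.

\subsection{The $p$-adic model}
Let $\nu_p$ be the distribution of $h(\bx)$ for Haar random $\bx\in\Z_p^\ell$. For a finite set $S$ of primes, let $G_S=\prod_{p\in S}\Z_p$ and $\nu_S=\bigotimes_{p\in S}\nu_p$. Subsets of $G_S$ are always assumed to be clopen, and functions to be locally constant. We write $|A|$ for the Haar measure of $A\subseteq G_S$, and we put
$$\Lambda_S(f)=\iint f(x)f(x+y)\,dx\,d\nu_S(y),\qquad\Lambda_S(A)=\Lambda_S(1_A).$$

\begin{definition}
For $c>0$ and $\kappa\geq1$, the set $S$ is \textit{$(c,\kappa)$-good} if $\Lambda_S(A)\geq c|A|^\kappa$ for all $A\subseteq G_S$.
\end{definition}

\begin{lemma}\label{transfer}
If the set of primes up to $P$ is $(c,\kappa)$-good for all large $P$, with $c$ and $\kappa$ independent of $P$, then $\kappa(h)\leq\kappa+2$.
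\end{lemma}

\begin{proof}
Suppose $S$ is $(c,\kappa)$-good and $f:G_S\to[0,1]$ has mean $\delta$. The set $\{f\geq\delta/2\}$ has measure at least $\delta/2$, so
\begin{equation}\label{func}
\Lambda_S(f)\geq c(\delta/2)^{\kappa+2}.
\end{equation}
Given a system and a set $B$, let $\sigma$ be the spectral measure of $1_B$. The average of $e^{2\pi i\alpha h(\bn)}$ over $[1,M]^\ell$ tends to a complete average $s(\alpha)$ if $\alpha$ is rational, and to $0$ otherwise, by Weyl's theorem. Hence the limit $\Lambda_h(B)$ exists and equals $\sum_{\alpha\in\Q/\Z}\sigma(\{\alpha\})s(\alpha)$.

Let $q=P!$, and let $f_q$ be the conditional expectation of $1_B$ on the $T^q$-invariant sets. Its spectral measure is the restriction of $\sigma$ to $q^{-1}\Z/\Z$. Therefore
$$\Lambda_h(B)=\lim_{P\to\infty}\int_X\E_{x\bmod q}\,\E_{\bn\bmod q}\,f_q(T^x\omega)f_q(T^{x+h(\bn)}\omega)\,d\mu(\omega).$$
The group $\Z/q\Z$ is a quotient of $G_S$, where $S$ is the set of primes up to $P$. Applying \eqref{func} to $x\mapsto f_q(T^x\omega)$, and then Jensen's inequality, we obtain $\Lambda_h(B)\geq c(\mu(B)/2)^{\kappa+2}$.
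\end{proof}

\subsection{Combining sets of primes}
The next lemma allows us to treat different sets of primes by unrelated methods.

\begin{lemma}\label{compose}
If $S$ is $(c,\kappa)$-good, $S'$ is $(c',\kappa')$-good and $S\cap S'=\emptyset$, then $S\cup S'$ is $(c'c^{\kappa'},\kappa\kappa')$-good.
\end{lemma}

\begin{proof}
Regard $G_S$ and $G_{S'}$ as subgroups of $G_{S\cup S'}$. For $A\subseteq G_{S\cup S'}$, put $A_y=A\cap(A-y)$. The hypothesis on each coset of $G_S$, followed by Jensen's inequality, gives $\int|A_y|\,d\nu_S(y)\geq c|A|^\kappa$, and likewise for $S'$. Since $(A_y)_{y'}\subseteq A_{y+y'}$,
$$\Lambda_{S\cup S'}(A)\geq\iint|(A_y)_{y'}|\,d\nu_{S'}(y')\,d\nu_S(y)\geq c'\int|A_y|^{\kappa'}d\nu_S(y)\geq c'\big(c|A|^\kappa\big)^{\kappa'}.\qedhere$$
\end{proof}

\subsection{Summary of local estimates}
Let $U_p=\{u^{m_p}:u\in\Z_p^\times\}$. The first estimate applies to any primes, but each of them adds to the exponent. In the other two, the exponent does not depend on the number of primes.

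\begin{proposition}\label{anyprimes}
Every finite set $S$ of primes is $(c,\kappa)$-good with $\kappa=2+2\ell\sum_{p\in S}\log_2p$ and some $c>0$.
\end{proposition}

\begin{proposition}\label{cycles}
Suppose $\Gamma,P\geq2$ and $S$ is a set of primes $p\leq P$, for each of which $0$ is a sum of exactly $\Gamma$ elements of $U_p$. Then $S$ is $(c,\kappa)$-good with $\kappa\ll_\Gamma\ell\log P$ and some $c>0$.
\end{proposition}

\begin{proposition}\label{large}
There are an absolute constant $C_0$ and a constant $c=c(h)>0$ such that every finite set of primes exceeding $k^{C_0}$ is $(c,C_0\ell)$-good.
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{mainsec}

Short zero sums come from the following theorem of Bourgain, Glibichuk and Konyagin.

\begin{theorem}[\cite{BGK}]\label{bgk}
For each $\epsilon>0$ there are $\eta>0$ and $p_0$ such that, for every prime $p>p_0$, every subgroup $H\leq\F_p^\times$ with $|H|\geq p^\epsilon$, and every $a\in\F_p^\times$,
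$$\Big|\sum_{x\in H}e^{2\pi iax/p}\Big|\leq p^{-\eta}|H|.$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<\epsilon<1/2$, take $\eta$ and $p_0$ from Theorem \ref{bgk}, and let $\Gamma=\lceil1/\eta\rceil+1$. For $m\in[1,k]$, call a prime $p$ \textit{exceptional for $m$} if
$$p\leq p_0,\qquad\text{or}\qquad p\mid m,\qquad\text{or}\qquad\frac{p-1}{\gcd(m,p-1)}<p^\epsilon.$$
In the third case $p/2<kp^{1/2}$, so $p<4k^2$, and $p=ag+1$ with $g\mid m$ and $a<(2k)^{2\epsilon}$. By the divisor bound, the sum of $\log p$ over the primes exceptional for $m$ is $O_\epsilon(k^{3\epsilon})$.

Let $S_1$ be the set of primes $p$ that are exceptional for $m_p$. It is finite, and by Proposition \ref{anyprimes} it is good with exponent $O_\epsilon(\ell|\M|k^{3\epsilon})$.

Let $S_2$ consist of the remaining primes up to $k^{C_0}$. For $p\in S_2$, let $H$ be the group of nonzero $m_p$-th powers in $\F_p$, so $|H|\geq p^\epsilon$. By orthogonality, the proportion of tuples in $H^\Gamma$ with sum zero is at least $p^{-1}-p^{-\eta\Gamma}>0$. Since $p\nmid m_p$, Hensel's lemma shows that $U_p$ is the full preimage of $H$ in $\Z_p$. A zero sum in $H$ therefore lifts to a zero sum in $U_p$. By Proposition \ref{cycles}, $S_2$ is good with exponent $O_\epsilon(\ell\log k)$.

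For large $P$, let $S_3$ consist of all other primes up to $P$. By Proposition \ref{large}, it is good with exponent $C_0\ell$ and a constant independent of $P$. Lemmas \ref{compose} and \ref{transfer} give $\kappa(h)\ll_\epsilon\ell^3|\M|k^{3\epsilon}\log k$, and the theorem follows on rescaling $\epsilon$.
\end{proof}

\section{Counting multiplicities}\label{multsec}

We use B\'ezout's theorem in the following form (see \cite[Sections 8.4 and 12.4]{Fulton}). Suppose that $\ell$ hypersurfaces in $\mathbb{P}^\ell$ have finite intersection. Then the sum, over the points of intersection, of the product of their multiplicities is at most the product of their degrees.

\begin{proof}[Proof of Proposition \ref{delprop}]
By Euler's identity and the Deligne condition, the $\ell$ partial derivatives of $h$ have no common zero at infinity. They therefore have finitely many common zeros, all algebraic. If $m_p\geq2$, then $\bz_p$ is one of these zeros, and each partial derivative vanishes there to order at least $m_p-1$. Different multiplicities belong to different points of $\overline{\Q}^\ell$, so
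$$\frac{(|\M|-1)^{\ell+1}}{\ell+1}\leq\sum_{m\in\M}(m-1)^\ell\leq(k-1)^\ell.$$
As $(\ell+1)^{1/(\ell+1)}\leq2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twoprop}]
For each $p$, choose $\bz_p$ of least multiplicity among the roots in $\Z_p^2$. Over $\overline{\Q}$, write $h$ as a constant times $\prod_if_i^{a_i}$, where the $f_i$ define distinct irreducible curves of degrees $k_i$. Fix $p$ and an embedding $\overline{\Q}\subseteq\overline{\Q}_p$. Let $\mu_i$ be the multiplicity of $f_i$ at $\bz_p$, so that $m_p=\sum_ia_i\mu_i$.

Suppose first that $a_i>m_p/2$ for some curve through $\bz_p$. Then $\mu_i=1$, and no other curve through $\bz_p$ has this property. The curve is therefore stable under $\operatorname{Gal}(\overline{\Q}_p/\Q_p)$, and hence defined over $\Q_p$. By the implicit function theorem it has infinitely many points in $\Z_p^2$. At all but finitely many of them $h$ has multiplicity $a_i$, so $m_p=a_i$ by minimality. Since $\sum_ia_i\leq k$, this case accounts for at most $\sqrt{2k}$ elements of $\M$.

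Otherwise $a_i\leq m_p/2$ whenever $\mu_i>0$. Then $\bz_p$ is a singular point of the reduced curve, so it is algebraic, and
$$\frac{m_p^2}{2}\leq m_p^2-\sum_ia_i^2\mu_i=\sum_{i\neq j}a_ia_j\mu_i\mu_j+\sum_ia_i^2\mu_i(\mu_i-1).$$
Summing over distinct points of $\overline{\Q}^2$, B\'ezout's theorem gives $\sum\mu_i\mu_j\leq k_ik_j$ for $i\neq j$. Applied to $f_i$ and a nonzero partial derivative, it gives $\sum\mu_i(\mu_i-1)\leq k_i^2$. Thus, if this case accounts for $s$ elements of $\M$, then $s^3/6\leq(\sum_ia_ik_i)^2=k^2$. Hence $|\M|\leq\sqrt{2k}+2k^{2/3}\leq4k^{2/3}$.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{lowersec}

\subsection{The polynomial}
Let $K$ be the largest even integer not exceeding $(k/2\ell)^{\ell/(\ell+1)}$, and let $t=\lceil K^{1/\ell}\rceil$. Then $\ell tK\leq k$. Let $S$ be the set of primes in $(K/2,K]$, and let $W$ be their product. For large $k$, the prime number theorem gives $\log W\geq K/3$.

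Fix an injection $\iota=(\iota_1,\dots,\iota_\ell):S\to[1,t]^\ell$. For $j\in[1,\ell]$ and $i\in[1,t]$, put
$$L_{j,i}=\Big(\prod_{p\in S,\ \iota_j(p)\neq i}p\Big)x_j-1,$$
and define
\begin{equation}\label{hdef}
h=\sum_{p\in S}\Big(\frac Wp\Big)^{p-1}\Big(\sum_{j=1}^\ell L_{j,\iota_j(p)}^{\,p-1}\Big)\prod_{j=1}^\ell\prod_{i\neq\iota_j(p)}L_{j,i}^K\ +\ W\sum_{j=1}^\ell x_j^{k-tK}\prod_{i=1}^tL_{j,i}^K.
\end{equation}
The first sum has degree less than $\ell tK$. The top degree part of $h$ is therefore a diagonal form of degree $k$ with positive coefficients, so $h$ is Deligne.

For $p\in S$, the $\ell$ linear polynomials $L_{j,\iota_j(p)}$ have a common rational zero. Every term of \eqref{hdef} vanishes there, because $\iota$ is injective. This zero is integral at $p$ and at every prime outside $S$. Hence $h$ is intersective.

For $p\in S$ and $\bn\in\Z^\ell$, let $v_p(\bn)=\min_j\operatorname{ord}_pL_{j,\iota_j(p)}(\bn)$. If $v_p(\bn)=\infty$, then $h(\bn)=0$. If $v=v_p(\bn)$ is finite, then
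\begin{equation}\label{lead}
h(\bn)\equiv s\,p^{v(p-1)}\pmod{p^{v(p-1)+1}}\qquad\text{for some }s\in[1,\ell].
\end{equation}
Indeed, in the term indexed by $p$, the factors $(W/p)^{p-1}$ and $L_{j,i}^K$ are $1$ modulo $p$. By Fermat's little theorem this term satisfies \eqref{lead}, where $s$ is the number of $j$ attaining the minimum. Every other term is divisible by $p^{vK+1}$.

\subsection{The sets}
Let $J\in\N$. For $x\in\Z$, $p\in S$ and $0\leq i<J$, let $d_{p,i}(x)$ be the digit of $x$ in position $i(p-1)$ of its $p$-adic expansion. Following Krachun \cite{Krachun}, define ranks
$$\rho_p(x)=\sum_{i=0}^{J-1}d_{p,i}(x)p^{J-1-i},\qquad\rho(x)=\sum_{p\in S}\rho_p(x).$$
The integers with $d_{p,i}(x)\leq p-1-\ell$ for all $p$ and $i$ form a periodic set. Its density is $\prod_{p\in S}(1-\ell/p)^J$, which is at least $K^{-J}$ for large $k$. The function $\rho$ takes at most $K^{2J}$ values. We may therefore choose a periodic subset $A$ on which $\rho$ is constant, of density $\delta\geq K^{-3J}$. Note that $\delta\to0$ as $J\to\infty$.

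Suppose $x$ and $x+h(\bn)$ both lie in $A$. If $v_p(\bn)\geq J$, they have the same rank $\rho_p$. If $v=v_p(\bn)<J$, then \eqref{lead} shows that adding $h(\bn)$ fixes $d_{p,i}$ for $i<v$, and raises $d_{p,v}$ by $s$ without wrapping around. In that case $\rho_p$ strictly increases. Since $\rho$ is constant on $A$, we must have $v_p(\bn)\geq J$ for all $p\in S$. Consequently,
\begin{equation}\label{oneclass}
\text{all }\bn\in\Z^\ell\text{ with }h(\bn)\in A-A\text{ lie in a single class modulo }W^J.
\end{equation}
The density of $R_h(A)$ is thus at most $W^{-\ell J}\leq\delta^\kappa$, where $\kappa=\ell K/(9\log K)$. Viewing $A$ as a subset of a finite cyclic rotation, we get $\Lambda_h(A)\leq\delta^\kappa$. This proves (i).

Now let $k$ be even. Every term of \eqref{hdef} is then nonnegative, and $h(\bn)\geq(|n_j|-1)^k$ whenever $n_j\neq0$. So $h(\bn)\leq N$ forces $\max_j|n_j|\leq2N^{1/k}$. Take the least $J$ with $W^J>4N^{1/k}$. By \eqref{oneclass}, at most one value of $h$ in $[1,N]$ belongs to $A-A$. Some translate of $A$ has at least $\delta N$ elements in $[1,N]$, and we can avoid one prescribed difference while keeping at least half of them. Therefore
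$$D(h(\Z^\ell),N)\geq\tfrac12K^{-3J}N\gg_hN^{1-9\log K/(kK)},$$
which proves (ii). \qed

\section{Local estimates: small primes}\label{smallsec}

\subsection{Values near a root}
The group $U_p$ contains $1+p^{\operatorname{ord}_p(m_p)+2}\Z_p$, and hence
\begin{equation}\label{stable}
U_p+p^{2m_p}\Z_p=U_p.
\end{equation}

\begin{lemma}\label{local}
For each prime $p$ there are $c_p>0$ and a nonzero $b_p\in\Z_p$ such that, for all $j\geq0$, the measure $\nu_p$ is at least $c_pp^{-\ell j}$ times the distribution of $b_pp^{m_pj}u$, where $u$ is Haar random in $U_p$.
\end{lemma}

\begin{proof}
Write $m=m_p$, and let $H$ be the degree $m$ part of $h(\bz_p+\bx)$. Choose $\bw_0\in\Z_p^\ell$ with first coordinate $1$ and $H(\bw_0)\neq0$. Fix a large integer $s$, and let $b_p=H(\bw_0)p^{sm}$. For $\bw\in\bw_0+\{0\}\times p^s\Z_p^{\ell-1}$ we have
$$h(\bz_p+p^s\tau\bw)=b_p\tau^m\Phi_{\bw}(\tau),$$
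where the coefficients of the polynomial $\Phi_{\bw}-1$ tend to $0$ as $s\to\infty$, uniformly in $\bw$.

For large $s$, the binomial series gives $\Phi_{\bw}=\Psi^m$, where $\Psi-1$ is a power series that converges on $\Z_p$ and has coefficients in $p\Z_p$. The map $\tau\mapsto\tau\Psi(\tau)$ is then an isometry of $\Z_p$ fixing $0$, so it preserves the uniform measure on $p^j\Z_p^\times$.

Choose $\tau\in p^j\Z_p^\times$ and $\bw$ uniformly and independently. Then $h(\bz_p+p^s\tau\bw)$ has the distribution of $b_pp^{mj}u$. The point $\bz_p+p^s\tau\bw$ is uniform on a subset of $\Z_p^\ell$ of measure $(1-1/p)p^{-s(2\ell-1)}p^{-\ell j}$, and the lemma follows.
\end{proof}

For the rest of this section, $x\in G_S$ and $u_p\in U_p$ (for $p\in S$) are independent and Haar random. We fix $A\subseteq G_S$ of measure $\delta>0$. For $\bj\in\Z_{\geq0}^S$, let $\Lambda^{\bj}$ be the probability that both $x$ and $x+(b_pp^{2m_pj_p}u_p)_{p\in S}$ lie in $A$. Lemma \ref{local} gives
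\begin{equation}\label{depth}
\Lambda_S(A)\geq\Lambda^{\bj}\prod_{p\in S}c_pp^{-2\ell j_p}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{anyprimes}]
Let $n=\lceil\log_2(2/\delta)\rceil$, and consider the $2^n$ random points
$$x+\Big(b_pu_p\sum_{j=0}^{n-1}a_jp^{2m_pj}\Big)_{p\in S},\qquad a\in\{0,1\}^n.$$
Let $Y$ be the number of them that lie in $A$. Then $\E Y=\delta2^n\geq2$, so $\E\,Y(Y-1)\geq\delta^24^n/2$. Hence there are $a\neq a'$ whose points both lie in $A$ with probability at least $\delta^2/2$.

Let $j$ be the first index at which $a$ and $a'$ differ, and label them so that $a'_j=1$. By \eqref{stable}, this probability equals $\Lambda^{(j,\dots,j)}$. Since $j\leq\log_2(2/\delta)$, the result follows from \eqref{depth}.
\end{proof}

\subsection{Primes with short cycles}
The first part of the next proof is the standard rank bound for the Sperner capacity of a directed cycle; see Blokhuis \cite{Blokhuis} and Alon \cite{Alon}. For $I\subseteq[1,n]$, we write $1_I$ for its indicator vector.

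\begin{lemma}\label{rank}
For each $\Gamma\geq2$ there is $t_0\in(0,1/2)$ with the following property. Every $B\subseteq(\Z/\Gamma\Z)^n$ of density greater than $2e^{-n/(2\Gamma)}$ contains a pair $a,a+1_I$ with $|I|>t_0n$.
\end{lemma}

\begin{proof}
Suppose $B'$ contains no pair $a,a+1_I$ with $I\neq\emptyset$. Let $\zeta=e^{2\pi i/\Gamma}$. For $a\in B'$, the function
$$y\mapsto\prod_{i=1}^n\prod_{r=2}^{\Gamma-1}\big(\zeta^{y_i}-\zeta^{a_i+r}\big)$$
is nonzero at $a$ and vanishes on the rest of $B'$. These functions are linearly independent, and they have degree at most $\Gamma-2$ in each $\zeta^{y_i}$. Thus $|B'|\leq(\Gamma-1)^n\leq e^{-n/\Gamma}\Gamma^n$.

By the entropy bound for binomial coefficients, we can choose $t_0$ so that $\sum_{i\leq t_0n}\binom ni\leq e^{n/(2\Gamma)}$ for all $n$. If every pair $a,a+1_I$ in $B$ had $|I|\leq t_0n$, a greedy selection would give $B'\subseteq B$ as above with $|B'|\geq|B|/(2e^{n/(2\Gamma)})$. This contradicts the assumed density.
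\end{proof}

We turn this extremal bound into a count by sampling a random copy of $(\Z/\Gamma\Z)^n$, in the spirit of Fox and Lov\'asz \cite{FoxLovasz}.

\begin{proof}[Proof of Proposition \ref{cycles}]
For $p\in S$, the partial sums of a zero sum give a map $s_p:\Z/\Gamma\Z\to\Z_p$ with $s_p(i+1)-s_p(i)\in U_p$ for all $i$. Let $n=\lceil2\Gamma\log(8/\delta)\rceil$. For $p\in S$ and $j\geq0$, choose $\pi(p,j)\in[1,n]$ uniformly, independently of each other and of $x$ and the $u_p$. Define
$$\Phi(a)=x+\Big(b_pu_p\sum_{j\geq0}p^{2m_pj}s_p\big(a_{\pi(p,j)}\big)\Big)_{p\in S},\qquad a\in(\Z/\Gamma\Z)^n.$$
The set $\Phi^{-1}(A)$ has expected density $\delta$. With probability at least $\delta/2$ its density is at least $\delta/2$, and then Lemma \ref{rank} applies to it. By the pigeonhole principle, there are fixed $a$ and $I$, with $|I|>t_0n$, such that $\Phi(a)$ and $\Phi(a+1_I)$ both lie in $A$ with probability at least
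$$\eta=(\delta/2)(2\Gamma)^{-n}\gg_\Gamma\delta^{O_\Gamma(1)}.$$

Let $j_p$ be the least $j$ with $\pi(p,j)\in I$, and let $\bj=(j_p)_{p\in S}$. Conditioning on $\pi$ and using \eqref{stable}, we see that the probability above equals $\E\Lambda^{\bj}$. The $j_p$ are independent, and $\Pr(j_p\geq j)\leq e^{-t_0j}$. Hence $\E e^{t_0j_p/2}\leq4/t_0$, and
$$\Pr\Big(\sum_{p\in S}j_p>L\Big)\leq(4/t_0)^{|S|}e^{-t_0L/2}=\frac\eta2,\qquad\text{where }L=\frac2{t_0}\Big(|S|\log\frac4{t_0}+\log\frac2\eta\Big).$$
It follows that $\Lambda^{\bj}\geq\eta/2$ for some $\bj$ with $\sum_pj_p\leq L$. By \eqref{depth},
$$\Lambda_S(A)\geq\frac\eta2P^{-2\ell L}\prod_{p\in S}c_p\geq c\,\eta^{1+(4\ell/t_0)\log P},$$
where $c>0$ does not depend on $A$.
\end{proof}

\section{Local estimates: large primes}\label{largesec}

In this final section we prove Proposition \ref{large}. The measure in Section \ref{lawsec}, and the use of its small exceptional part to compare scales, are due to OpenAI \cite{OAI1}, who built them for squares. We need a version with general weights, a threshold polynomial in $k$, and an $L^2$ bound for one marginal, so we give complete proofs. We also average over all residue classes where one might select a single class. Selecting would cost a factor $k$ in the exponent.

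Throughout, $p>k^{C_0}$ with $C_0$ sufficiently large, and implied constants are absolute unless indicated.

\subsection{Weights}
Call $w:\F_p\to[0,k]$ a \textit{weight} if $1-k/p\leq\E w\leq1$ and every nontrivial normalized Fourier coefficient of $w$ has modulus at most $2kp^{-1/2}$. The kernel $w(y-x)-1$ then has operator norm at most $2kp^{-1/2}$ on $L^2(\F_p)$, taken with the uniform probability measure.

For $r\geq0$, write $h(\bz_p+p^r\bx)=p^{e_p(r)}g(\bx)$, where $g\in\Z_p[\bx]$ is nonzero modulo $p$. Since $g$ has no constant term, it is nonconstant modulo $p$, and
\begin{equation}\label{increase}
e_p(r+1)\geq e_p(r)+1.
\end{equation}
Define
$$w_{p,r}(y)=p^{1-\ell}\,\#\{\bx\in\F_p^\ell:g(\bx)=y,\ \nabla g(\bx)\neq\boldsymbol0\}.$$
This is a weight. To see this, let $k'\in[1,k]$ be the degree of $g$ modulo $p$. As $p>k$, a linear change of variables makes the coefficient of $x_1^{k'}$ nonzero. On each line in the $x_1$ direction, $g$ then takes each value at most $k$ times, and $\partial g/\partial x_1$ has fewer than $k$ zeros. On each such line, Weil's bound \cite{Weil} gives $|\sum e^{2\pi iag/p}|\leq(k-1)\sqrt p$ for $a\neq0$. The three required properties follow.

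Let $\omega_{p,r}$ be the image of the measure $w_{p,r}(y\bmod p)\,dy$ on $\Z_p$ under multiplication by $p^{e_p(r)}$. By Hensel's lemma, $g$ maps each residue class on which $\nabla g\not\equiv\boldsymbol0\pmod p$ uniformly onto a residue class. Therefore
\begin{equation}\label{dominate}
\nu_p\geq p^{-\ell r}\omega_{p,r}.
\end{equation}

An \textit{oriented graph} is a digraph with no loops and at most one edge on each unordered pair of vertices.

\begin{lemma}\label{graph}
Let $w$ be a weight. Attach independent uniform variables $Y_a\in\F_p$ to the vertices of an oriented graph with $O(1)$ vertices, and let $I=\prod_{a\to b}w(Y_b-Y_a)$.
\begin{enumerate}[(i)]
\item If a set $R$ of vertices spans no edge, then $\|\E[I\mid(Y_a)_{a\in R}]-1\|_2\leq k^{O(1)}p^{-1/2}$. In particular, $|\E I-1|\leq k^{O(1)}p^{-1/2}$.
\item If the graph is bipartite, then $I-1$, viewed as a kernel between the variables of the two parts, has operator norm at most $k^{O(1)}p^{-1/8}$.
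\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace the factors of $I$ by $1$, one at a time. Each error term contains $w-1$ on an edge with ends $a$ and $b$, where $b\notin R$. Fix all variables other than $Y_a$ and $Y_b$. The remaining factors split as $g_1(Y_a)g_2(Y_b)$ with $|g_1|,|g_2|\leq k^{O(1)}$. Averaging over $Y_b$ therefore leaves a function of $L^2$ norm at most $k^{O(1)}p^{-1/2}$, and further averaging cannot increase this norm.

For (ii), the fourth power of the operator norm is at most $\E\prod_{i,j\in\{0,1\}}(I(X^i,Y^j)-1)$, where $X^0,X^1$ and $Y^0,Y^1$ are independent copies of the variables of the two parts. Expand the product. By (i), each of the sixteen terms is within $k^{O(1)}p^{-1/2}$ of its sign, and the signs sum to zero.
\end{proof}

\subsection{Reflection positivity}
Let $\Pi$ be the set of six words that use each of the letters $1,2,3$ once. Let $V=\Pi^{81}$ and $d=|V|$, and call the $81$ coordinates \textit{blocks}. Put $v_0=(123,\dots,123)$ and $v_1=(231,\dots,231)$.

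A \textit{cut} consists of a block $b$ and two letters $\alpha<\beta$. It determines the involution $\theta$ of $V$ that swaps these letters in block $b$. It also determines the half $V_+\subseteq V$ on which $\alpha$ precedes $\beta$ in block $b$. For a finite set $X$, a measure $\mu$ on $X^V$ is \textit{reflection positive} if, for every cut, the form
$$Q(F,F')=\int F\big((z_v)_{v\in V_+}\big)F'\big((z_{\theta v})_{v\in V_+}\big)\,d\mu(z)$$
on real functions is symmetric and positive semidefinite. A product of such measures is reflection positive, since its forms are tensor products.

Write $Z(f)=\int\prod_{v\in V}f(z_v)\,d\mu$. The following is a form of the chessboard estimate of Fr\"ohlich and Lieb \cite{FrohlichLieb}.

\begin{lemma}\label{chess}
If $\mu$ is reflection positive and $f_v:X\to[0,\infty)$ for $v\in V$, then
$$\int\prod_{v\in V}f_v(z_v)\,d\mu\leq\frac1d\sum_{v\in V}Z(f_v).$$
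Consequently, $Z$ is convex on nonnegative functions.
\end{lemma}

\begin{proof}
Among all ways of assigning one of the given functions to each vertex, choose an assignment $g$ that maximizes the integral. For a cut, let $\varphi:V\to V$ be the identity on $V_+$ and $\theta$ elsewhere. The integral for $g$ has the form $Q(F,F')$, where $Q(F,F)$ is the integral for $g\circ\varphi$ and $Q(F',F')$ is the integral for another assignment. By the Cauchy--Schwarz inequality, $g\circ\varphi$ is also a maximizer.

In any block, the maps $\varphi$ for the letter pairs $(1,2),(2,3),(1,2)$, applied in turn, send every word to $123$. Hence some constant assignment is a maximizer, and the integral is at most $\max_vZ(f_v)$. Apply this to the functions $f_v/(Z(f_v)+\epsilon)^{1/d}$ and let $\epsilon\to0$. The integral is then at most $\prod_vZ(f_v)^{1/d}$, which is at most the arithmetic mean. Convexity follows by expanding $Z$ of an average multilinearly.
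\end{proof}

\subsection{A reflection positive measure}\label{lawsec}

\begin{lemma}\label{law}
For every weight $w$ there is a reflection positive probability measure $\mu=\mu^\circ+\mu^\bullet$ on $\F_p^V$, with $\mu^\circ,\mu^\bullet\geq0$, such that
\begin{enumerate}[(i)]
\item $\mu^\bullet$ has mass at most $p^{-4}$;
\item the $(z_{v_0},z_{v_1})$ marginal of $\mu^\circ$ has density $w(y-x)\phi(x,y)$ with respect to the uniform measure, where $\E\,w(y-x)\phi(x,y)^2\leq1+k^{O(1)}/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{The construction.} Let $T$ be a set of at most $41$ blocks. An \textit{address} is an element of $\Pi^{[1,81]\setminus T}$, and $\bar v$ denotes the address obtained from $v\in V$ by deleting the blocks in $T$. Write $u\to u'$ if, in at least $41$ blocks, the word of $u'$ arises from that of $u$ by the rotation $abc\mapsto bca$. This defines an oriented graph on the addresses, because the rotation has order $3$ and $2\cdot41>81$. If $|T|\leq40$, then $\bar v_0\to\bar v_1$. If $|T|=41$, there are no edges.

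Let $J_T=\{1,2,3\}^T$. Take independent uniform variables $Y_{u,i}\in\F_p$ for all addresses $u$ and all $i\in J_T$, and put
$$I_T(Y)=\prod_{u\to u'}\ \prod_{i,i'\in J_T}w(Y_{u',i'}-Y_{u,i}).$$
Suppose $v,v'\in V$ differ in exactly one block, and that this block lies in $T$. Set $H(v,v')=2$ if the two words differ by an exchange of adjacent positions, and $H(v,v')=1$ if they differ by an exchange of the outer positions. In all other cases set $H(v,v')=0$. For $j\in J_T^V$, put
$$W_T(j)=\exp\Big(\sum_{\{v,v'\}}H(v,v')1_{j_v=j_{v'}}\Big),$$
so that $1\leq W_T\ll1$. With $j$ uniform and independent of $Y$, define a measure $\mu_T$ by
$$\int G\,d\mu_T=\E_{Y,j}\,I_T(Y)W_T(j)\,G\big((Y_{\bar v,j_v})_{v\in V}\big).$$
Finally, let
$$\mu=\frac1{\mathcal N}\sum_{|T|\leq41}p^{-|T|/10}\mu_T,$$
where $\mathcal N$ is chosen to make the total mass $1$. Let $\mu^\bullet$ be the contribution from $|T|=41$, and let $\mu^\circ$ be the rest.

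\medskip\noindent\textit{Properties (i) and (ii).} Put $\mathcal N_0=\sum_{|T|\leq40}p^{-|T|/10}\E W_T$, so that $1\leq\mathcal N_0\ll1$. Lemma \ref{graph}(i) gives $|\mathcal N-\mathcal N_0|\leq k^{O(1)}p^{-1/2}$. The mass of $\mu^\bullet$ is therefore $O(p^{-41/10})$, which proves (i).

Now fix $T$ with $|T|\leq40$, and fix $j$. Then $z_{v_0}$ and $z_{v_1}$ are two of the variables $Y_{u,i}$, and one factor of $I_T$ joins them. Apply Lemma \ref{graph}(i) to the remaining factors, and sum over $T$ and $j$. This shows that the marginal has density $w\phi$ with $\|\phi-1\|_2\leq k^{O(1)}p^{-1/2}$. Since $\E w\phi\leq1$ and $\E w\geq1-k/p$,
$$\E w\phi^2=\E w(\phi-1)^2+2\E w\phi-\E w\leq1+k^{O(1)}/p.$$

\medskip\noindent\textit{Reflection positivity.} Fix a cut in block $b$, and let $Q_T$ be the form of $\mu_T$. Renaming letters commutes with permuting positions, so $\theta$ preserves both $H$ and the graph on addresses. Hence $\mu_T$ is $\theta$-invariant and $Q_T$ is symmetric. Given $F$ and $j\in J_T^{V_+}$, write $F_Y(j)=F((Y_{\bar v,j_v})_{v\in V_+})$.

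Suppose first that $b\in T$, so that $v$ and $\theta v$ have the same address. Let $j$ be the indices on $V_+$, and let $j'$ be the indices on the other half, transported to $V_+$ by $\theta$. Then $W_T=a(j)C(j,j')a(j')$, where $a\geq1$ and
$$C(j,j')=\exp\Big(\sum_{v,v'\in V_+}H(v,\theta v')1_{j_v=j'_{v'}}\Big).$$
Let $\gamma$ be the third letter, and order the three possible words in block $b$ as $\alpha\beta\gamma$, $\gamma\alpha\beta$, $\alpha\gamma\beta$. The matrix $(H(v,\theta v'))_{v,v'\in V_+}$ is a direct sum of copies of
$$\begin{pmatrix}2&1&0\\1&2&0\\0&0&1\end{pmatrix},$$
so it is the identity plus a positive semidefinite matrix. Accordingly, $C$ is the entrywise product of two matrices. The first is $\exp(\sum_v1_{j_v=j'_v})$. It is a tensor power of $(e-1)\mathrm{Id}+\boldsymbol1\boldsymbol1^{\mathsf T}$, so it dominates the identity. The second is the entrywise exponential of a positive semidefinite matrix, so it is positive semidefinite with diagonal entries at least $1$. By the Schur product theorem, $C$ dominates the identity. Therefore
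\begin{equation}\label{marked}
Q_T(F,F)\gg\E_Y\,I_T(Y)\sum_{j\in J_T^{V_+}}F_Y(j)^2\qquad(b\in T).
\end{equation}

Now suppose that $b\notin T$. The cut splits the addresses in half, and hence splits the variables as $Y=(Y_+,Y_-)$. Identifying the halves by $\theta$, we have $I_T=I_+(Y_+)K(Y_+,Y_-)I_+(Y_-)$, where $K$ collects the factors that cross the cut. No term of $W_T$ crosses the cut, so $W_T=a(j)a(j')$. Thus $Q_T(F,F)=\langle G,KG\rangle$, where $G(Y_+)=I_+(Y_+)\E_j\,a(j)F_Y(j)$.

If $|T|=41$, then $K=1$ and $Q_T(F,F)\geq0$. If $|T|\leq40$, then Lemma \ref{graph}(ii) and the bound $I_+\leq k^{O(1)}$ give
\begin{equation}\label{unmarked}
Q_T(F,F)\geq-k^{O(1)}p^{-1/8}\,\E_{Y_+}I_+(Y_+)\sum_{j\in J_T^{V_+}}F_Y(j)^2.
\end{equation}
Let $T'=T\cup\{b\}$. Number the three words in which $\alpha$ precedes $\beta$, and move block $b$ from the address to the index. This identifies $Y_+$ with the full family of variables for $T'$. Every factor of $I_{T'}$ is then a factor of $I_+$, so $I_+\leq k^{O(1)}I_{T'}$. The terms $F_Y(j)^2$ in \eqref{unmarked} are among those in \eqref{marked} for $T'$, namely the terms with indices $(j_v,v_b)_{v\in V_+}$. Hence
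$$Q_T(F,F)\geq-k^{O(1)}p^{-1/8}Q_{T'}(F,F)\geq-p^{-1/10}Q_{T'}(F,F),$$
since $p>k^{C_0}$. Pairing each such $T$ with $T'$ shows that $\sum_Tp^{-|T|/10}Q_T(F,F)\geq0$.
\end{proof}

\subsection{Proof of Proposition \ref{large}}
Let $S$ be a finite set of primes exceeding $k^{C_0}$, and let $F:G_S\to[0,1]$ have mean $\delta>0$. We first show that
\begin{equation}\label{almost}
\Lambda_S(F)\geq\frac14\,\delta^{(\ell+2)d}\prod_{p\in S}\Big(1+\frac{k^{O(1)}}p\Big)^{-1}.
\end{equation}

Let $X=\prod_{p\in S}\F_p$, and let $\mu_{p,r}$ be the measure that Lemma \ref{law} gives for $w_{p,r}$. For $\br\in\Z_{\geq0}^S$, let $Z_{\br}$ be the functional of the measure $\bigotimes_p\mu_{p,r_p}$ on $X^V$. For $a\in G_S$ and $\xi\in X$, let $f_{\br,a}(\xi)$ be the mean of $F$ on
$$a+\prod_{p\in S}p^{e_p(r_p)}(\xi_p+p\Z_p),$$
and put
$$\mathcal Z(\br)=\int_{G_S}Z_{\br}(f_{\br,a})\,da\leq1.$$
The average of $f_{\br,a}$ over $a$ is the constant $\delta$, so $\mathcal Z(\br)\geq\delta^d$ by convexity. Choose $\br$ to maximize $\mathcal Z(\br)\prod_pp^{-r_p}$. Writing $\br+1_p$ for the result of increasing $r_p$ by one, we have
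\begin{equation}\label{extremal}
\prod_{p\in S}p^{r_p}\leq\delta^{-d},\qquad\mathcal Z(\br+1_p)\leq p\,\mathcal Z(\br)\quad\text{for all }p\in S.
\end{equation}

Fix $p\in S$ and $s\in\F_p$. Let $f^s_{\br,a}$ be the function on $X$ obtained from $f_{\br,a}$ by freezing its $p$-th variable at $s$. By \eqref{increase}, it is the average of $f_{\br+1_p,a+y}$ over $y\in p^{e_p(r_p)}(s+p\Z_p)$. It does not depend on the $p$-th variable, so $Z_{\br}$ and $Z_{\br+1_p}$ agree on it. Convexity now gives
$$\int_{G_S}Z_{\br}(f^s_{\br,a})\,da\leq\mathcal Z(\br+1_p)\leq p\,\mathcal Z(\br).$$

Suppose that $\mu_{p,r_p}$ is replaced by $\mu^\bullet_{p,r_p}$ in the definition of $\mathcal Z(\br)$. Fix the $p$-th coordinates of all the $z_v$, and apply Lemma \ref{chess}, the last inequality and Lemma \ref{law}(i). The modified quantity is then at most $p^{-3}\mathcal Z(\br)$. Since $\sum_pp^{-3}<1/2$, a union bound shows that replacing every $\mu_{p,r_p}$ by $\mu^\circ_{p,r_p}$ leaves at least $\mathcal Z(\br)/2\geq\delta^d/2$.

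Now discard all factors except those at $v_0$ and $v_1$. By Lemma \ref{law}(ii),
$$\int_{G_S}\E_{\xi,\xi'\in X}\,f_{\br,a}(\xi)f_{\br,a}(\xi')\,w(\xi'-\xi)\phi(\xi,\xi')\,da\geq\frac{\delta^d}2,$$
where $w$ and $\phi$ are the products of the corresponding functions over $p\in S$. Without the factor $\phi$, the left side equals $\iint F(x)F(x+y)\,dx\,d\omega(y)$, where $\omega=\bigotimes_p\omega_{p,r_p}$. Since $0\leq f_{\br,a}\leq1$, the Cauchy--Schwarz inequality gives
$$\iint F(x)F(x+y)\,dx\,d\omega(y)\geq\frac{\delta^{2d}}{4\,\E w\phi^2}\geq\frac{\delta^{2d}}4\prod_{p\in S}\Big(1+\frac{k^{O(1)}}p\Big)^{-1}.$$
By \eqref{dominate} and \eqref{extremal} we have $\nu_S\geq\delta^{\ell d}\omega$, and \eqref{almost} follows.

It remains to remove the product over $S$. Let $A\subseteq G_S$ have measure $\delta>0$. Put $b=(\ell+2)d$ and $P=L\delta^{-4b}$, where $L=L(h)$ is large. If $p\in S$ and $p>P$, then $p$ does not divide every coefficient of $h$, so $e_p(0)=0$. In that case $\nu_p-\omega_{p,0}$ is a positive measure of mass at most $k/p$. Every nontrivial Fourier coefficient of $\nu_p$ therefore has modulus at most $3kP^{-1/2}$.

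Let $S'=S\cap[1,P]$, and let $F$ be the average of $1_A$ over the coordinates outside $S'$. Parseval's identity gives $\Lambda_S(A)\geq\Lambda_{S'}(F)-3kP^{-1/2}$. By Mertens' theorem, $\prod_{p\leq P}(1+k^{O(1)}/p)\ll_kP^{1/4}$. Hence \eqref{almost} yields
$$\Lambda_S(A)\geq c_k\delta^bP^{-1/4}-3kP^{-1/2}=\big(c_kL^{-1/4}-3kL^{-1/2}\big)\delta^{2b}$$
for some $c_k>0$. The coefficient is positive when $L$ is large, and $2b\leq6d\ell$. This proves Proposition \ref{large}, and with it Theorem \ref{main}. \qed

\end{document}
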